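\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\CM{\mathbb{C}}
\def\nb{\bar\nabla}
\def\Db{\bar D}
\def\X{\mathcal X}
\def\Hc{\mathcal H}
\def\Pc{\mathcal P}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\k{\kappa}
\def\l{\lambda}
\def\f{\varphi}
\def\vt{\vartheta}
\def\Sym{\mathrm{Sym}}
\def\GL{\mathrm{GL}}

\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ecor}[ede]{Corollary}

\title{Einstein metrics on spheres without hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the link of a weighted homogeneous isolated hypersurface
singularity, with $\dim M\ge5$, and assume that the degree exceeds the sum
of the three largest weights. We prove that for every compatible Sasakian
metric $g$, the Killing tensors of all ranks are polynomials in $g$ and the
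contact form. We also determine the conformal Killing tensors of $g$, and
the Killing tensors of every metric conformal to $g$. The result applies to
Einstein metrics of Boyer, Galicki and Koll\'ar on $S^5$ and on homotopy
spheres of every higher odd dimension, whose geodesic flows are therefore
not analytically integrable.
\vskip .6cm

\noindent
2020 {\it Mathematics Subject Classification}: Primary 53C25, 53D25, 37J30.

\medskip
\noindent{\it Keywords:} Killing tensors, Sasaki--Einstein metrics,
geodesic flow, connections with skew torsion.
\end{abstract}

\maketitle

\section{Introduction}

Killing tensors are the first integrals of the geodesic flow which are
polynomial in the velocities. Those which cannot be expressed through the
metric and the Killing vector fields are known as hidden symmetries. They
are responsible for the integrability of the geodesic flows of the
ellipsoid and of the Kerr metric. We refer to \cite[Section 3]{bmmt} for a
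survey of open questions about them.

Kruglikov and Matveev showed that a generic metric has no Killing tensors
besides the powers of the metric \cite{km}. Excluding hidden symmetries of
all ranks for a {\em given} metric is a different matter, and the classical
tools require either negative curvature or a large fundamental group. On
compact manifolds of non-positive sectional curvature, Killing tensors and
trace-free conformal Killing tensors are parallel \cite{ds,hms}. By results
of Kozlov \cite{koz} and Kolokoltsov \cite{kol}, no geodesic flow on a
surface of genus at least two is analytically or polynomially integrable,
and Taimanov found obstructions in terms of the fundamental group in all
dimensions \cite{ta}. Nothing of this kind applies to metrics of positive
Ricci curvature on spheres. Even exotic spheres can carry integrable
geodesic flows \cite{ps}.

A large supply of such metrics comes from Sasakian geometry. The explicit
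Sasaki--Einstein manifolds $Y^{p,q}$ have completely integrable geodesic
flows \cite{bv}. On the other hand, Boyer, Galicki and Koll\'ar produced
Sasaki--Einstein metrics on standard and exotic spheres by solving a
Monge--Amp\`ere equation \cite{bgk}. No formula for these metrics is
available, and to our knowledge it has remained undecided, for each of
them, whether it has hidden symmetries and whether its geodesic flow is
integrable.

We answer both questions for an infinite class of these metrics. Our main
result (Theorem \ref{main}) concerns the link of an isolated weighted
homogeneous singularity in $\CM^{n+2}$, $n\ge2$, whose degree is larger
than the sum of the three largest weights. It states that for any
compatible Sasakian metric $g$, the algebra of Killing tensors is generated
by $g$ and the contact form $\eta$. The conformal Killing tensors are just
as trivial, and no conformal change of $g$ creates new integrals. In every
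odd dimension at least five, this covers Einstein metrics on manifolds
homeomorphic to the sphere (Corollary \ref{spheres}). We also obtain that
no K\"ahler metric on a Fano hypersurface of degree at least four has
non-trivial Killing tensors (Corollary \ref{fano}).

The proof has three steps. The Levi-Civita connection does not preserve the
decomposition of tensors into complex types, so we first replace it by the
characteristic connection of Friedrich and Ivanov \cite{fi}, which has the
same geodesics. The analogous replacement was made for the Lichnerowicz
Laplacian of nearly K\"ahler manifolds in \cite{ms}. The extreme component
of a Killing tensor then satisfies an equation of Cauchy--Riemann type, as
in Kolokoltsov's argument for surfaces. In higher dimensions this does not
mean that the component is holomorphic. However, the equation is formally
the Killing equation of flat space, whose solutions are the polynomials in
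momentum and angular momentum (cf. \cite{th}). In the second step we use
this to prolong each solution to a holomorphic tensor on the cone. The
commuting operators involved are those of Shimura's theory of nearly
holomorphic functions \cite{sh}, and the underlying affine bundle is the
canonical extension studied in \cite{gw}. The last step is a vanishing
theorem for these holomorphic tensors. It is a weighted relative of the
theorem of Br\"uckmann and Rackwitz \cite{br}, which was applied to
symmetric powers of the tangent bundle of hypersurfaces in \cite{hls}.

\section{Preliminaries}

\subsection{Notation}
Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$.
We identify $TM$ with $T^*M$ by means of $g$. Symmetric tensors are smooth
and complex-valued, and are regarded as functions on $TM$ which are
homogeneous polynomials on the fibres. The derivative along the geodesic
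flow is
$$(\X F)(v)=(\nabla_vF)(v).$$
We write $F\equiv F'$ if $F-F'$ is divisible by $g$. The tensor $F$ is
called {\em Killing} if $\X F=0$, and {\em conformal Killing} if
$\X F\equiv0$. Repeated upper and lower indices are summed.

\subsection{Sasakian metrics on links}\label{links}
Fix $n\ge2$, put $N=n+2$, and let $0<w_1\le\dots\le w_N$ be real numbers
with rational ratios. Let $E=\sum_i w_iz_i\,\p/\p z_i$, and let $f$ be a
non-constant polynomial on $\CM^N$ with $Ef=mf$. We assume that $df$ has no
zeros on
$$Y:=\{f=0\}\setminus\{0\}.$$
Thus $Y$ is a complex manifold of dimension $n+1$. Its holomorphic tangent
bundle is denoted by $TY$. The condition on the degree $m$ that we will use
is
\begin{equation}\label{hyp}
m>w_n+w_{n+1}+w_{n+2}.
\end{equation}
It is unchanged if all the weights are multiplied by a positive constant.

Let $\rho$ be a smooth positive function on $Y$ with $E\rho=\rho$ and
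$i\p\bar\p\rho>0$. Then $\frac i2\p\bar\p\rho$ is the K\"ahler form of a
cone metric with radius $\sqrt\rho$. The induced metric $g$ on the link
$M:=\{\rho=1\}$ is Sasakian, with Reeb field $\xi=i(E-\bar E)$ and contact
form $\eta=g(\xi,\cdot)$ (cf. \cite{bg}). The metrics obtained in this way
will be called {\em compatible}. The distribution $\Hc=\ker\eta$ carries a
complex structure, and the metric on $\Hc$ is locally the pull-back of a
K\"ahler metric on the space of Reeb orbits, the transverse metric.

A tensor $F$ has {\em weight} $t$ if $\mathcal L_\xi F=itF$. Since the Reeb
flow is periodic, every tensor is the sum of a Fourier series of components
$F_t$ of weight $t$. Complex conjugation reverses the sign of the weight.

\subsection{The characteristic connection}
The connection $\nb$ defined by
$$g(\nb_UV,W)=g(\nabla_UV,W)+\tfrac12(\eta\wedge d\eta)(U,V,W)$$
preserves $g$, $\xi$ and the complex structure of $\Hc$
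\cite[Section 8]{fi}. If $U$ and $V$ are sections of $\Hc$, then $\nb_UV$
is the $\Hc$-component of $\nabla_UV$. Hence in horizontal directions $\nb$
is the Levi-Civita connection of the transverse metric.

We decompose complex tangent vectors as
$$v=u+u'+\eta(v)\xi,\qquad u\in\Hc^{1,0},\quad u'\in\Hc^{0,1}.$$
Then $g=h+\eta^2$, where $h(v):=2g(u,u')$. A tensor is {\em of type}
$(p,q)$ if it depends only on $(u,u')$ and has bidegree $(p,q)$ in these
variables. Every symmetric tensor is uniquely a sum of terms $\eta^rF$ with
$F$ of some type $(p,q)$. We call $q-p$ the {\em charge} of such a term.

\begin{elem}\label{split}
Let $(DF)(v):=(\nb_uF)(v)$ and $(\Db F)(v):=(\nb_{u'}F)(v)$. Then
$$\X=D+\eta\nb_\xi+\Db,$$
and the three summands change the charge by $-1$, $0$ and $1$ respectively.
They preserve the weight and commute with multiplication by $\eta$ and by
$h$. Moreover, $\Db$ maps tensors of type $(p,q)$ to tensors of type
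$(p,q+1)$.
\end{elem}

\begin{proof}
The difference $\nb-\nabla$ is skew-symmetric, so
$(\X F)(v)=(\nb_vF)(v)$. The other statements hold because $\nb$ is
invariant under the Reeb flow and preserves $\eta$, $h$ and the type.
\end{proof}

\subsection{Transverse coordinates}
Consider the holomorphic vector bundle $Q:=TY/\CM E$. Its dual $Q^*$
consists of the covectors annihilating $E$. The $(1,0)$-form
$\vt:=\p\log\rho$ satisfies $\vt(E)=1$.

Choose local holomorphic coordinates $(\tau,x^1,\dots,x^n)$ on $Y$ with
$E=\p/\p\tau$. Denoting derivatives with respect to $x^a$ and $\bar x^b$ by
subscripts, we have
$$\log\rho=\tau+\bar\tau+\k(x,\bar x),\qquad \vt=d\tau+\k_a\,dx^a,$$
and the transverse metric has components $\frac12\k_{a\bar b}$. We identify
$\Hc^{1,0}$ with $Q|_M$, and $\Hc^{0,1}$ with $Q^*|_M$ {\em via}
$$u'\mapsto\b:=\p\bar\p\log\rho\,(\cdot,u').$$
A tensor $F$ of type $(p,q)$ thereby becomes a polynomial $F(u,\b)$, that
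is, a section of $\Sym^pQ^*\otimes\Sym^qQ$ over $M$. For instance
$h=\b(u)$.

If $F$ has weight $t$, we extend it to $Y$ so that it is homogeneous of
degree $t$ under the flow of $E+\bar E$. Its components in the coordinate
frames then satisfy $(E+\bar E)F=tF$ and $i(E-\bar E)F=itF$, whence
\begin{equation}\label{hom}
\frac{\p F}{\p\tau}=tF,\qquad\frac{\p F}{\p\bar\tau}=0.
\end{equation}
Finally, let $\k^{a\bar b}$ be defined by
$\k^{a\bar b}\k_{c\bar b}=\delta^a_c$, and put
$$\p^a:=\k^{a\bar b}\frac{\p}{\p\bar x^b}.$$
These operators act on the components of a tensor, the fibre variables
being kept constant.

\begin{elem}\label{flat}
$(i)$ One has $\p^a\k_c=\delta^a_c$ and $[\p^a,\p^b]=0$.

$(ii)$ If $F$ has type $(p,q)$ and weight $t$, then $\Db F=\b_a\p^aF$.
\end{elem}

\begin{proof}
$(i)$ The first relation is clear. The commutator is a linear combination
of the $\p/\p\bar x^e$ which annihilates all the functions $\k_c$. It
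vanishes because the matrix $(\k_{c\bar e})$ is invertible.

$(ii)$ The horizontal lift of $\p/\p\bar x^b$ is
$\p/\p\bar x^b-\k_{\bar b}\,\p/\p\bar\tau$, and the second term does not
contribute, by (\ref{hom}). Our identification of $\Hc^{0,1}$ with $Q^*$ is
parallel, and after making it $F$ has only unbarred indices. As the mixed
Christoffel symbols of a K\"ahler metric vanish, the covariant derivative
in the direction $\p/\p\bar x^b$ is the partial derivative. It remains to
note that the components of $u'$ are $\k^{a\bar b}\b_a$.
\end{proof}

\section{The holomorphic prolongation}

The aim of this section is to attach a holomorphic object to every solution
of $\Db F=0$. Condition (\ref{hyp}) is not needed here. The complex flow
$\phi_\l$ of $E$ lifts naturally to $TY$ and $T^*Y$. A holomorphic function
$P$ on a sum of copies of these bundles is said to have weight $t$ if
$P\circ\phi_\l=e^{t\l}P$.

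\begin{ede}\label{def}
Let $\Pc^{p,q}_t$ be the space of holomorphic functions $P(u,\a,\b)$ of
weight $t$ on $TY\oplus T^*Y\oplus T^*Y$ such that
\begin{enumerate}
\item[(a)] $P$ is homogeneous of degree $p$ in $u$, and invariant under
$u\mapsto u+cE$ for $c\in\CM$;
\item[(b)] $P(u,a\a+b\b,c\a+e\b)=(ae-bc)^qP(u,\a,\b)$ whenever $ae\ne bc$.
\end{enumerate}
\end{ede}

Such a function is a polynomial on each fibre, of degree $q$ in each of
$\a$ and $\b$. By (b), where $\a\wedge\b\ne0$ it depends on $(\a,\b)$ only
through $\a\wedge\b$, and we also write it as $P(u,\a\wedge\b)$. The basic
example is
$$P_0(u,\a,\b):=\a(E)\b(u)-\b(E)\a(u),\qquad P_0\in\Pc^{1,1}_0.$$
Notice that $P_0(u,\vt,\b)=h$ for $\b\in Q^*$.

\begin{epr}\label{prol}
Let $F$ be a tensor of type $(p,q)$ and weight $t$ with $\Db F=0$. Then
there exists $P\in\Pc^{p,q}_t$ such that
$$F(u,\b)=P(u,\vt,\b),\qquad\forall\ u\in Q,\ \b\in Q^*.$$
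\end{epr}

\begin{proof}
We introduce a second variable $\zeta\in Q^*$ and set
$$G_j(u,\zeta,\b):=\frac1{j!}(\zeta_a\p^a)^jF(u,\b),\qquad j\ge0.$$
These functions are globally defined. Indeed, modulo $\bar E$, the vector
$\zeta_a\p^a$ is the $(0,1)$-vector which corresponds to $\zeta$ under
$\p\bar\p\log\rho$. The field $\bar E$ annihilates all the functions
involved, and the transition functions of $Q$ are holomorphic, so they
commute with the $\p^a$.

By Lemma \ref{flat} we have
\begin{equation}\label{gj}
\frac{\p G_{j+1}}{\p\zeta_a}=\p^aG_j,\qquad
\b_a\frac{\p G_{j+1}}{\p\zeta_a}=\frac1{j!}(\zeta_a\p^a)^j\Db F=0.
\end{equation}
The operators $\b_a\,\p/\p\zeta_a$ and $\zeta_a\,\p/\p\b_a$ generate an
action of $\mathfrak{sl}_2$ on the finite-dimensional space of polynomials
of degree $j+q$ in $(\zeta,\b)$. By (\ref{gj}), if $G_j$ is non-zero it is
a highest weight vector of weight $q-j$. Hence $G_j=0$ for $j>q$. The
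finite sum $G:=\sum_jG_j$ is homogeneous of degree $q$ in $\b$, and
satisfies
\begin{equation}\label{g}
\p^aG=\frac{\p G}{\p\zeta_a},\qquad
G(u,\zeta+c\b,\b)=G(u,\zeta,\b),\quad\forall\ c\in\CM.
\end{equation}

The covectors $\gamma=d\tau+\gamma_a\,dx^a$ with $\gamma(E)=1$ form a
holomorphic affine subbundle of $T^*Y$. We claim that
$G(u,\gamma-\vt,\b)$ is a holomorphic function of the base point and of
$(u,\gamma,\b)$. It is polynomial in the fibre variables and independent of
$\bar\tau$. Since $\gamma-\vt$ has components $\gamma_a-\k_a$, Lemma
\ref{flat} and (\ref{g}) give
$$\p^b\big(G(u,\gamma-\vt,\b)\big)
=\p^bG-(\p^b\k_a)\frac{\p G}{\p\zeta_a}=0,$$
which proves the claim.

Now let $\a,\b\in T^*Y$ be arbitrary covectors, not both annihilating $E$.
Choose a linear combination $\gamma$ of $\a$ and $\b$ with $\gamma(E)=1$,
and define
$$P(u,\a,\b):=G\big(u,\ \gamma-\vt,\ \a(E)\b-\b(E)\a\big).$$
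Two choices of $\gamma$ differ by a multiple of $\a(E)\b-\b(E)\a$, so $P$
is well-defined by (\ref{g}). Locally one can take $\gamma=\a/\a(E)$ or
$\gamma=\b/\b(E)$, so $P$ is holomorphic. By Hartogs' theorem it extends
across the submanifold $\{\a(E)=\b(E)=0\}$, which has codimension two.

Property (a) of Definition \ref{def} is clear. For (b), an invertible
linear substitution in $(\a,\b)$ allows us to keep the same $\gamma$, and
multiplies the last argument of $G$ by its determinant. The weight of $P$
is $t$, by (\ref{hom}) and the invariance of $\vt$ and $\p^a$ under
$\phi_\l$. Finally, for $\a=\vt$ and $\b\in Q^*$ we can take $\gamma=\vt$,
and we get $P(u,\vt,\b)=G(u,0,\b)=F(u,\b)$.
\end{proof}

\section{Holomorphic tensors of non-positive weight}

In this section we compute $\Pc^{p,q}_t$ for $t\le0$. The residue of
$dz_1\wedge\dots\wedge dz_N/f$ is a nowhere vanishing holomorphic volume
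form $\Omega$ on $Y$. It satisfies $\phi_\l^*\Omega=e^{\iota\l}\Omega$,
where
$$\iota:=w_1+\dots+w_N-m.$$
We will use $\Omega$ to turn the elements of $\Pc^{p,q}_t$ into functions
of $n-1$ tangent vectors. The point is that for this number of vectors, all
such functions come from $\CM^N$.

Let $Z^\circ$ be the manifold of all $(z,v_1,\dots,v_{n-1})$ with $z\in Y$
and $v_1,\dots,v_{n-1}\in T_zY$ linearly independent. It is contained in
$(\CM^N)^n$. There the $i$-th coordinate of $z$ and of each $v_j$ has
weight $w_i$.

\begin{elem}\label{ext}
Every holomorphic function of weight $s$ on $Z^\circ$ is the restriction of
a polynomial of weight $s$ on $(\CM^N)^n$.
\end{elem}

\begin{proof}
Let $Z\subset(\CM^N)^n$ be defined by the $n$ equations
$$f(z)=0,\qquad df_z(v_1)=\dots=df_z(v_{n-1})=0.$$
Every component of $Z$ has dimension at least $Nn-n$. At the points of $Z$
with $z\ne0$ we have $df_z\ne0$, so the equations have independent
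differentials. The subset $\{z=0\}$ has dimension at most
$N(n-1)=Nn-n-2$. Thus $Z$ is a complete intersection which is non-singular
outside a subset of codimension two. By Serre's criterion it is normal.

The locus where $n-1$ vectors of an $(n+1)$-dimensional space are dependent
has codimension three, so $Z\setminus Z^\circ$ has codimension at least two
in $Z$. A holomorphic function on $Z^\circ$ therefore extends to $Z$ by
normality, and then to an entire function on $(\CM^N)^n$ by Cartan's
Theorem B. If the original function has weight $s$, we may replace the
extension by its Fourier component of weight $s$ for the circle action
$\phi_\l$, $\l\in i\mathbb R$. This component is a polynomial, because all
the $w_i$ are positive.
\end{proof}

On $Z^\circ$ the 2-form $\Omega(v_1,\dots,v_{n-1},\cdot,\cdot)$ is
non-zero and decomposable, with kernel spanned by the $v_j$. For
$P\in\Pc^{p,q}_t$ we can thus define a holomorphic function on $Z^\circ$ by
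$$\Theta_P(z,v_1,\dots,v_{n-1}):=
P\big(v_1,\Omega(v_1,\dots,v_{n-1},\cdot,\cdot)\big).$$
Its weight is $t+q\iota$.

\begin{elem}\label{bound}
If $\Theta_P\ne0$, then
$$t\ge p\,w_1+q\,(m-w_n-w_{n+1}-w_{n+2}).$$
\end{elem}

\begin{proof}
The function $\Theta_P$ has multidegree $(p+q,q,\dots,q)$ in
$(v_1,\dots,v_{n-1})$, and is invariant under $v_j\mapsto v_j+cv_i$ for
$i<j$. In other words, it is a highest weight vector for the action of
$\GL_{n-1}(\CM)$ on the tuples $(v_1,\dots,v_{n-1})$.

The polynomials of weight $t+q\iota$ on $(\CM^N)^n$ form a
finite-dimensional representation of this group, and restriction to
$Z^\circ$ is equivariant. By Lemma \ref{ext} and complete reducibility,
$\Theta_P$ is the restriction of a non-zero polynomial $\tilde\Theta$ with
the same weight, multidegree and invariance.

The polynomials in $v_1,\dots,v_{n-1}\in\CM^N$ which are invariant under
all the substitutions $v_j\mapsto v_j+cv_i$, $i<j$, are generated by the
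$l\times l$ minors of the matrices $(v_1,\dots,v_l)$, for $1\le l\le n-1$
(see \cite[Chapter 9]{fu}). In view of its multidegree, $\tilde\Theta$ is a
linear combination, with coefficients in $\CM[z]$, of products of $p$
coordinates of $v_1$ and $q$ maximal minors of $(v_1,\dots,v_{n-1})$. A
coordinate has weight at least $w_1$. A maximal minor involves $n-1$
distinct rows, so its weight is at least $w_1+\dots+w_{n-1}$. Consequently
$$t+q\iota\ge p\,w_1+q\,(w_1+\dots+w_{n-1}),$$
which is the stated inequality.
\end{proof}

\begin{elem}\label{div}
If $\Theta_P=0$, then $P=P_0P'$ for some $P'\in\Pc^{p-1,q-1}_t$. In
particular $P=0$ if $p=0$ or $q=0$.
\end{elem}

\begin{proof}
Fix $z\in Y$ and write $\a_0=\a(E)$, $\b_0=\b(E)$. On the fibre over $z$ we
have
$$P_0=(\a_0\b_a-\b_0\a_a)\,u^a.$$
This polynomial is irreducible, since it is linear in $u$ and its $n\ge2$
coefficients have no common factor. The points with $(\a_0,\b_0)\ne0$,
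$\a\wedge\b\ne0$ and $u\notin\CM E$ form a non-empty open subset of its
zero set, and so they are dense in it.

At such a point, $(\a(u),\b(u))=c\,(\a_0,\b_0)$ for some $c\in\CM$. Then
$v_1:=u-cE$ is a non-zero vector in $\ker\a\cap\ker\b$. Complete it to a
basis $v_1,\dots,v_{n-1}$ of this space. The form
$\Omega(v_1,\dots,v_{n-1},\cdot,\cdot)$ is a non-zero multiple of
$\a\wedge\b$, so $P(u,\a,\b)=P(v_1,\a,\b)$ is a multiple of
$\Theta_P(z,v_1,\dots,v_{n-1})=0$.

It follows that $P_0$ divides $P$ on every fibre. Multiplication by $P_0$
is a fibrewise injective holomorphic map between bundles of polynomials, so
the quotient $P'$ is holomorphic. It inherits the weight and the properties
(a) and (b), with $p$ and $q$ lowered by one.
\end{proof}

\begin{epr}\label{van}
Assume that $(\ref{hyp})$ holds. Let $F$ be a non-zero tensor on $M$ of
type $(p,q)$ and weight $t\le0$, with $\Db F=0$. Then $t=0$, $p=q$, and $F$
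is a constant multiple of $h^p$.
\end{epr}

\begin{proof}
Let $P\ne0$ be given by Proposition \ref{prol}. Applying Lemma \ref{div}
as long as possible, we can write $P=P_0^kP'$ with
$P'\in\Pc^{p-k,q-k}_t$ and $\Theta_{P'}\ne0$. By (\ref{hyp}) and Lemma
\ref{bound}, this forces $p=q=k$ and $t=0$. Then $P'$ is a function on $Y$
of weight zero, which is constant by Lemma \ref{ext}. Since
$P_0(u,\vt,\b)=h$, the result follows.
\end{proof}

The following inhomogeneous version will be needed for conformal changes of
the metric.

\begin{ecor}\label{inh}
Assume that $(\ref{hyp})$ holds. Let $a$ be a function of weight $t<0$, and
let $G$ be a tensor of weight $t$ and type $(p,p-1)$, with $p\ge1$. If
$\Db G=a\,h^p$, then $a=0$.
\end{ecor}

\begin{proof}
We work in transverse coordinates. Let $\b$ be a covector with constant
components. As $n\ge2$, there are constant $u$ and $\b'$ with $\b(u)=0$ and
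$\b'(u)=1$. Put $L=\b_c\p^c$ and $L'=\b'_c\p^c$, and expand
$$G(u,\b'+\l\b)=\sum_{j=0}^{p-1}\l^jG_j.$$
By Lemma \ref{flat}, the operators $L$ and $L'$ commute, and
$(L'+\l L)\sum_j\l^jG_j=a$. Comparing the powers of $\l$ yields
$$L'G_0=a,\qquad LG_{j-1}=-L'G_j\quad(1\le j\le p-1),\qquad LG_{p-1}=0.$$
Therefore
$$L^pa=L'L^pG_0=(-1)^{p-1}(L')^pLG_{p-1}=0.$$
Since $\b$ was arbitrary, this means that $\Db^pa=0$. If $a$ were non-zero,
the last non-zero term of the sequence $a,\Db a,\Db^2a,\dots$ would
contradict Proposition \ref{van}.
\end{proof}

\section{The algebra of Killing tensors}

We can now state and prove our main result.

\begin{ath}\label{main}
Let $M^{2n+1}$, $n\ge2$, be the link of a weighted homogeneous isolated
hypersurface singularity whose degree exceeds the sum of the three largest
weights. Let $g$ be any compatible Sasakian metric on $M$, with Reeb field
$\xi$ and contact form $\eta$.
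\begin{enumerate}
\item[$(i)$] Every conformal Killing tensor of rank $k$ is congruent modulo
$g$ to a constant multiple of $\eta^k$.
\item[$(ii)$] Every Killing tensor of $g$ is a polynomial in $g$ and $\eta$
with constant coefficients.
\item[$(iii)$] More generally, let $\tilde g=e^{2\f}g$, where $\f$ is any
smooth real function. The algebra of Killing tensors of $\tilde g$ is
generated by $\tilde g$ and $\tilde g(\xi,\cdot)$ if $\xi(\f)$ vanishes
identically, and by $\tilde g$ alone otherwise.
\end{enumerate}
\end{ath}

\begin{proof}
Since $\eta^2\equiv-h$, every symmetric tensor is congruent to a unique
tensor of degree at most one in $\eta$. We call such a tensor
{\em reduced}. Reduction preserves the weight and the charge, and by Lemma
\ref{split} the operator $\Db$ maps reduced tensors to reduced tensors.

Let $F\ne0$ be a reduced tensor of rank $k$ and weight $t\le0$, and let
$F^{\rm top}$ be its component of maximal charge $\nu$. Then
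$F^{\rm top}=A+\eta B$, where each of $A$ and $B$ has a single type. By
Lemma \ref{split}, the component of charge $\nu+1$ of the reduction of
$\X F$ is
$$\Db F^{\rm top}=\Db A+\eta\,\Db B.$$
Proposition \ref{van} applied to $A$ and $B$ shows that
\begin{equation}\label{top}
\Db F^{\rm top}=0\quad\Longrightarrow\quad t=0,\quad\nu=0,\quad
F^{\rm top}\equiv c\,\eta^k\ \hbox{ for some }c\in\CM.
\end{equation}

$(i)$ The Fourier components and the complex conjugate of a conformal
Killing tensor are again conformal Killing. It is thus enough to consider a
non-zero reduced conformal Killing tensor $F$ of weight $t\le0$. Then
$\Db F^{\rm top}=0$, so (\ref{top}) gives $t=0$ and
$F^{\rm top}\equiv c\,\eta^k$. As $\X\eta=0$, the difference
$F-F^{\rm top}$ is again conformal Killing. It has only components of
negative charge, so it vanishes, by a second application of (\ref{top}).

$(ii)$ This is the case $\f=0$ of $(iii)$.

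$(iii)$ We view the geodesic flow of $\tilde g$ on $T^*M$, which we still
identify with $TM$ using $g$. The tensors $\tilde g$ and
$\tilde g(\xi,\cdot)$ then correspond to the functions $e^{-2\f}g$ and
$\eta$. Hamilton's equations for $\frac12e^{-2\f}g$ show that $F$ is a
first integral if and only if
\begin{equation}\label{conf}
\X F+g\cdot\p_{\nabla\f}F=0,
\end{equation}
where $\p_{\nabla\f}$ is the derivative along the fibres in the direction
of the gradient of $\f$. In particular, $\eta$ is a first integral if
$\xi(\f)=0$.

We argue by induction on the rank $k$ of a first integral $F$, the case
$k=0$ being trivial. By (\ref{conf}), $F$ is conformal Killing for $g$.
From $(i)$ we get
$$F=c\,\eta^k+e^{-2\f}g\cdot G,$$
with $c\in\CM$ and $G$ of rank $k-2$ (where $G=0$ if $k=1$). If $c=0$ or
$\xi(\f)=0$, then $G$ is a first integral too, and the induction hypothesis
applies. It remains to exclude that $c\ne0$ and $\xi(\f)$ is not
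identically zero.

Suppose that this is the case. We substitute $F$ in (\ref{conf}), divide by
$e^{-2\f}g$ and reduce modulo $g$. The two terms $\pm2\,d\f\cdot G$ cancel,
and we are left with
$$\X G\equiv a\,\eta^{k-1},\qquad\hbox{where}\quad
a:=-\tfrac{ck}2\,\xi(e^{2\f}).$$
The function $\xi(e^{2\f})$ is real, non-zero, and has no component of
weight zero. Hence $a_t\ne0$ for some $t<0$. Let $K$ be the reduction of
$G_t$, and write $k-1=2p+\epsilon$ with $\epsilon\in\{0,1\}$. Then
$$\X K\equiv a_t\,(-h)^p\,\eta^\epsilon,$$
so $K\ne0$. By (\ref{top}) we have $\Db K^{\rm top}\ne0$. The right-hand
side above has charge zero, so $K^{\rm top}$ has charge $-1$ and
$$\Db K^{\rm top}=a_t\,(-h)^p\,\eta^\epsilon.$$
Since $K^{\rm top}$ is reduced, of rank $k-2$ and charge $-1$, it is the
product of $\eta^\epsilon$ and a tensor of type $(p,p-1)$, with $p\ge1$.
Corollary \ref{inh} now gives $a_t=0$, a contradiction.
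\end{proof}

In order to obtain Einstein examples, consider the Brieskorn--Pham
polynomials
$$f=z_1^{a_1}+\dots+z_N^{a_N},\qquad N=n+2\ge4,$$
with pairwise coprime exponents $a_i\ge2$. The link is homeomorphic to
$S^{2n+1}$ \cite{bri}, and for $n=2$ it is diffeomorphic to $S^5$. The
weights are proportional to the numbers $1/a_i$. By \cite{bgk}, the link
carries a Sasaki--Einstein metric provided that
\begin{equation}\label{bgk}
1<\sum_{i=1}^N\frac1{a_i}<1+\frac{N-1}{N-2}\,\min_i\frac1{a_i}.
\end{equation}
This metric is built from a K\"ahler--Einstein metric on the orbifold
$Y/\CM^*$. Its K\"ahler form is proportional to the curvature of a
Hermitian metric on the $\CM^*$-bundle $Y$, and a power of the
corresponding norm is a function $\rho$ as in Section \ref{links}. So the
metric is compatible, for a suitable normalization of the weights.

\begin{ecor}\label{spheres}
Let $a_1,\dots,a_N$ be pairwise coprime integers satisfying $(\ref{bgk})$,
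such that the reciprocals of the three smallest ones have sum less than
$1$. Then the Killing tensors of the corresponding Sasaki--Einstein metric
are the polynomials in $g$ and $\eta$. Such exponents exist for every
$N\ge4$. In particular, there are Einstein metrics of positive scalar
curvature without hidden symmetries on $S^5$, and on homotopy spheres of
every odd dimension at least $7$.
\end{ecor}

\begin{proof}
The assumption on the three smallest exponents is exactly (\ref{hyp}), so
Theorem \ref{main} applies. For existence, let $a_1,\dots,a_{N-1}$ be the
first terms of Sylvester's sequence $2,3,7,43,\dots$, and let $A$ be their
product. They are pairwise coprime and their reciprocals add up to $1-1/A$.
Take $a_N:=A-1$. This number is coprime to the others and larger than all
of them, and
$$\sum_{i=1}^N\frac1{a_i}=1+\frac1{A-1}-\frac1A,\qquad
\frac12+\frac13+\frac17=\frac{41}{42}<1.$$
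Both conditions are therefore satisfied.
\end{proof}

The same method applies to the base of the Reeb fibration.

\begin{ecor}\label{fano}
Let $X\subset\CM\mathrm P^{n+1}$ be a smooth Fano hypersurface of degree at
least $4$. Then every Killing tensor of every K\"ahler metric on $X$ is a
polynomial in the metric with constant coefficients.
\end{ecor}

\begin{proof}
Take all the weights equal to $1$, so that (\ref{hyp}) holds. As $X$ is
Fano we have $n\ge3$, and $b_2(X)=1$ by the Lefschetz theorem. After
rescaling, the $\p\bar\p$-lemma shows that the given metric is the
transverse metric defined by $\rho=e^\psi|z|^2$, for some real function
$\psi$ on $X$. A Killing tensor on $X$ pulls back to a tensor $F$ on $M$ of
weight zero, which does not involve $\eta$ and satisfies $(D+\Db)F=0$. Its
component of maximal charge is annihilated by $\Db$, so it is a constant
multiple of a power of $h$, by Proposition \ref{van}. The remainder solves
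the same equation and has only components of negative charge. It vanishes
by the same proposition.
\end{proof}

We end with some consequences of Theorem \ref{main}. They hold for every
metric $\tilde g$ conformal to a metric $g$ as in that theorem, and in
particular for the Einstein metrics of Corollary \ref{spheres}.
\begin{enumerate}
\item The geodesic flow is not analytically integrable. Indeed, the Taylor
coefficients of a first integral along the zero section are Killing
tensors. So among the first integrals which are real-analytic in the
velocities near the zero section, at most two are functionally independent
there, whereas integrability requires $2n+1\ge5$.
\item No potential makes the system polynomially integrable. The leading
term of a polynomial integral of $\frac12\tilde g+V$ is a Killing tensor,
so the space of integrals of degree at most $k$ has dimension $O(k^2)$.
Any three polynomial integrals are therefore algebraically dependent.
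\item Every linear differential operator on functions which commutes with
the Laplacian of $\tilde g$ is a polynomial in this Laplacian and $\xi$.
This follows by induction on the order, since the principal symbol is a
Killing tensor.
\end{enumerate}

Some condition like (\ref{hyp}) is necessary, as the links of hyperplanes
and quadrics carry homogeneous Sasaki--Einstein metrics. We do not know
what happens when equality holds in (\ref{hyp}), for instance for cubic
hypersurfaces. Our argument also leaves open the existence of first
integrals which are merely smooth.

\end{document}
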